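\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}

\begin{document}

\title[Bochner--Riesz means below the critical index]{Bochner--Riesz means below the critical index:\\ short proofs of Ryu's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ryu proved that the Bochner--Riesz means $S_t^\delta f$ of an $L^p$ function below the critical index have more than half a derivative in $t$, once $f$ is composed with almost any volume-preserving triangular matrix. He also showed that this regularity can fail for $f$ itself, and that it does not imply almost everywhere convergence. We give short proofs of all these results. The regularity theorem reduces to the one-dimensional Plancherel theorem and the substitution $u=y^2$, and the proof shows that diagonal matrices suffice. Both counterexamples come from a single construction, which gives divergence at every point.
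\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, $\delta\ge0$ and $\R_+=(0,\infty)$, and write $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. The Bochner--Riesz means of $f\in\cS(\R^d)$ are
\[
S_t^\delta f(x)=(2\pi)^{-d}\int\Big(1-\frac{|\xi|^2}{t^2}\Big)_+^\delta e^{ix\cdot\xi}\hat f(\xi)\,d\xi
=\int t^dK^\delta(t(x-y))f(y)\,dy,
\]
where $\widehat{K^\delta}(\xi)=(1-|\xi|^2)_+^\delta$ and $u_+^0=\mathbf 1_{u>0}$. Put
\[
\delta(d,p)=\frac{d-1}{2}-\frac dp .
\]
Let $2d/(d-1)<p<\infty$. Carbery, Rubio de Francia and Vega \cite{CRV} proved that $S^\delta_tf\to f$ a.e.\ as $t\to\infty$ when $f\in L^p$ and $\delta>\delta(d,p)$. Lee and Seeger \cite{LS} proved this for $f\in L^{p,1}$ and $\delta=\delta(d,p)$. Below the critical index $K^\delta\notin L^{p'}$, and $S_t^\delta f$ need not be defined for a fixed $t$; see \cite{CS,LS}.

Ryu \cite{R} therefore regards the whole family as a distribution on $\R^d\times\R_+$:
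\begin{equation}\label{eq:S}
S^\delta f(\varphi)=\int f(y)k_\varphi(y)\,dy,\qquad
k_\varphi(y)=\iint t^dK^\delta(t(x-y))\varphi(x,t)\,dx\,dt .
\end{equation}
His \emph{admissible class} is
\[
\cC_{p,\delta}=\{f\in L^p(\R^d): S^\delta f\in L^1_{x,\loc}(H^s_{t,\loc})\text{ for some }s>1/2\}.
\]
Here ``loc'' means that the mixed norm is finite after multiplication by any test function. For admissible $f$ the means are continuous in $t$ for a.e.\ $x$, so one can ask whether they converge.

Let $G$ be a closed subgroup of $SL_d(\R)$ with left Haar measure $dV$, and write $f_V(y)=f(V^{-1}y)$. The multiparameter means are the distribution on $\R^d\times\R_+\times G$ given by
\begin{equation}\label{eq:T}
\cT^\delta f(\varphi)=\int f(y)\Big(\iiint t^dK^\delta(tV(x-y))\varphi(x,t,V)\,dx\,\frac{dt}{t}\,dV\Big)dy .
\end{equation}
Ryu introduced them for $G=ST(d)_+$, the group of upper triangular matrices with positive diagonal and determinant one. We prove the following.

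\begin{mainthm}\label{A}
Suppose that $G$ contains all positive diagonal matrices of determinant one. Let $2\le p<\infty$, $\delta\ge0$ and
\begin{equation}\label{eq:s}
0\le s<\frac12+\delta+\frac d{2p}.
\end{equation}
Then for every $f\in L^p(\R^d)$:
\begin{enumerate}
\item[(i)] $\cT^\delta f\in L^2_{x,V,\loc}(H^s_{t,\loc})$;
\item[(ii)] $S^\delta f_V\in L^2_{x,\loc}(H^s_{t,\loc})$ for a.e.\ $V\in G$.
\end{enumerate}
In particular, $f_V\in\cC_{p,\delta}$ for a.e.\ $V\in G$.
\end{mainthm}

\begin{mainthm}\label{B}
Let $2d/(d-1)<p<\infty$ and $0\le\delta<\delta(d,p)$.
\begin{enumerate}
\item[(i)] Let $I\subset\R_+$ be a compact interval with nonempty interior. There are $f\in L^p$ and a test function $\eta$ supported in $\R^d\times I$ such that $\eta S^\delta f\notin L^1_x(H^s_t)$ for every $s\ge1/2$.
\item[(ii)] There is $f\in L^p$ such that $S^\delta f\in C^\infty(\R^d\times\R_+)$, so that $f\in\cC_{p,\delta}$, and
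\[
\limsup_{t\to\infty}|S_t^\delta f(x)|=\infty\qquad\text{for every }x\in\R^d .
\]
\end{enumerate}
\end{mainthm}

\subsection*{What was known and what is new}
These statements contain all four theorems of \cite{R}, whose proofs are the only earlier ones we know. Our main contribution is the simpler proofs.

For $G=ST(d)_+$, Theorem \ref{A} gives \cite[Theorems 1.2 and 1.4]{R}. Ryu's argument, which yields \eqref{eq:s} for $s\le1$, expands the kernel asymptotically, decomposes it dyadically and applies a $T^*T$ estimate. It rests on the full rank of a $\frac{d(d+1)}2\times d$ mixed Hessian, established by an inductive matrix computation. We need none of these steps. We take the Fourier transform in $t^2$. The phase becomes $\sum a_jy_j^2$, which is linear in the parameters $a_j$ and separates the variables, so Plancherel's theorem on the line applies. It is new that the $(d-1)$-dimensional diagonal group suffices.

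Theorem \ref{B}(i) is \cite[Theorem 1.1]{R}. Part (ii) strengthens \cite[Theorem 1.3]{R}, which gives divergence on a set of positive measure. In \cite{R} these have separate proofs, and the second requires both a long verification of admissibility and Weyl fractional derivatives. Like Ryu, we add up functions whose frequencies lie near spheres. Ours have Fourier \emph{support} in consecutive shells. The resulting sum of means is locally finite, which makes admissibility in (ii) automatic, and one construction proves both parts.

Two ideas used below have classical precedents. Plancherel's theorem in the dilation parameter of the means was used by Kaneko and Sunouchi \cite{KS}; see \cite{LRS} for relations with the Schr\"odinger group. Averaging over the coefficients of a diagonal form appears in Jarn\'ik's work on lattice points in ellipsoids \cite{J}. The proofs below use only textbook facts.

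\section{Continuity in $f$}

For $f\in\cS$, the function $S^\delta_tf(x)$ is bounded by $\|\hat f\|_1$, and the substitution $\xi\mapsto t\xi$ shows that it is smooth on $\R^d\times\R_+$. A change of variables in \eqref{eq:T} gives the scaling identity of \cite{R}:
\begin{equation}\label{eq:scale}
\cT^\delta f(x,t,V)=S_t^\delta f_V(Vx)\qquad(f\in\cS).
\end{equation}
The next lemma lets us pass from $\cS$ to $L^p$.

\begin{lemma}\label{cont}
For $1\le p<\infty$, the maps $S^\delta$ and $\cT^\delta$ are continuous from $L^p$ to $\cD'$.
\end{lemma}

\begin{proof}
Let $\hat\varphi$ denote the Fourier transform of $\varphi(x,t)$ in $x$. Then
\[
\widehat{k_\varphi}(\xi)=\int_0^\infty\Big(1-\frac{|\xi|^2}{t^2}\Big)_+^\delta\hat\varphi(\xi,t)\,dt
=|\xi|\int_1^\infty(1-r^{-2})^\delta\,\hat\varphi(\xi,r|\xi|)\,dr,
\]
where the second formula holds for $\xi\ne0$. The first formula shows that $\widehat{k_\varphi}$ has compact support and is smooth near $0$. The second shows that it is smooth elsewhere. For $\varphi$ supported in a fixed compact set, they bound each derivative of $\widehat{k_\varphi}$ by a $C^N$ norm of $\varphi$. So $\varphi\mapsto k_\varphi$ is continuous from $C_c^\infty$ to $\cS\subset L^{p'}$, and H\"older's inequality settles the case of $S^\delta$.

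The inner integral in \eqref{eq:T} equals $\int k_{\varphi^V}(Vy)\,dV$, where $\varphi^V(x,t)=t^{-1}\varphi(V^{-1}x,t,V)$ and $V$ ranges over a compact set. Its $L^{p'}$ norm is therefore also bounded by a $C^N$ norm of $\varphi$.
\end{proof}

\section{Proof of Theorem \ref{A}}

\begin{lemma}\label{planch}
For $2\le p<\infty$, $g\in\cS(\R^d)$ and real $\lambda\ne0$,
\[
\int_{[1,2]^d}\Big|\int e^{\frac{i}{4\lambda}\sum a_jy_j^2}g(y)\,dy\Big|^2da\lesssim|\lambda|^{d-d/p}\|g\|_p^2 .
\]
\end{lemma}

\begin{proof}
By dilating and conjugating $g$ we may assume that $4\lambda=1$. For $h\in\cS(\R)$, the substitution $u=y^2$ and Plancherel's theorem give
\[
\int_\R\Big|\int_1^\infty e^{iay^2}h(y)\,dy\Big|^2da
=2\pi\int_1^\infty\frac{|h(\sqrt u)|^2}{4u}\,du
=\pi\int_1^\infty\frac{|h(y)|^2}{y}\,dy .
\]
We treat $y<-1$ in the same way and use Cauchy--Schwarz on $|y|\le1$. This gives
\[
\int_1^2\Big|\int_\R e^{iay^2}h(y)\,dy\Big|^2da\lesssim\int_\R\frac{|h(y)|^2}{1+|y|}\,dy .
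\]
Applying this in each variable in turn bounds the left side of the lemma by a constant times $\int|g(y)|^2\prod_j(1+|y_j|)^{-1}dy$. The weight lies in $L^r$ for every $1<r\le\infty$, in particular for $r=(p/2)'$. H\"older's inequality finishes the proof.
\end{proof}

\begin{prop}\label{main}
Let $G,p,\delta,s$ be as in Theorem \ref{A}. Let $\Omega\subset G$ be compact and $\zeta\in C_c^\infty(\R_+)$. Then, uniformly in $x\in\R^d$ and $f\in\cS$,
\begin{equation}\label{eq:main}
\int_\Omega\|\zeta(t)\,S_t^\delta f_V(Vx)\|_{H^s_t}^2\,dV\lesssim\|f\|_p^2 .
\end{equation}
\end{prop}

\begin{proof}
By translating $f$ we may take $x=0$. Choose $b$ with $\supp\zeta\subset(0,b)$. Since $\widehat{f_V}(\xi)=\hat f(V^{\mathsf T}\xi)$, the left side of \eqref{eq:main} depends only on the restriction of $\hat f$ to a fixed ball. It is unchanged if we replace $f$ by $f*\phi$, where $\phi\in\cS$ is fixed and $\hat\phi=1$ on that ball. Young's inequality gives $\|f*\phi\|_p+\|f*\phi\|_{dp}\lesssim\|f\|_p$. So it suffices to prove \eqref{eq:main} with $\|f\|_p^2+\|f\|_{dp}^2$ on the right.

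\smallskip
\emph{Step 1: the Fourier transform in $t^2$.}
Let $w(u)=u_+^\delta\theta(u)$, where $\theta\in C_c^\infty(\R)$ equals $1$ on $[0,b^2]$. Then
\[
|\hat w(\lambda)|\lesssim(1+|\lambda|)^{-1-\delta},
\]
because $w$ is a test function times $u_+^\delta e^{-u}$, whose Fourier transform is $\Gamma(1+\delta)(1+i\lambda)^{-1-\delta}$. For $0<t<b$ we have
\[
S_t^\delta f_V(0)=t^{-2\delta}F_V(t^2),\qquad
F_V(\tau)=(2\pi)^{-d}\int w(\tau-|\xi|^2)\widehat{f_V}(\xi)\,d\xi .
\]
The formula for the free Schr\"odinger kernel gives, for $\lambda\neq0$,
\[
\widehat{F_V}(\lambda)=\frac{\hat w(\lambda)}{(2\pi)^d}\int e^{-i\lambda|\xi|^2}\widehat{f_V}(\xi)\,d\xi
=\frac{\hat w(\lambda)}{(4\pi i\lambda)^{d/2}}\int e^{\frac i{4\lambda}|Vy|^2}f(y)\,dy .
\]
The map $F\mapsto\zeta(t)t^{-2\delta}F(t^2)$ is bounded on $H^s(\R)$, by the chain rule for integer $s$ and by interpolation otherwise. Hence the left side of \eqref{eq:main} is at most a constant times
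\[
E=\int_\Omega\int_\R\rho(\lambda)\Big|\int e^{\frac i{4\lambda}|Vy|^2}f(y)\,dy\Big|^2d\lambda\,dV,
\qquad \rho(\lambda)=\frac{(1+|\lambda|)^{2s-2-2\delta}}{|\lambda|^{d}} .
\]

\emph{Step 2: averaging over diagonal forms.}
For $a\in[1,2]^d$ put
\[
r=(a_1\cdots a_d)^{1/d}\in[1,2],\qquad D=\diag\big(\sqrt{a_1/r},\dots,\sqrt{a_d/r}\,\big)\in G,
\]
so that $r|Dy|^2=\sum a_jy_j^2$. All the sets $D^{-1}\Omega$ lie in one compact set $\Omega'\subset G$. In $E$, substitute $\lambda/r$ for $\lambda$ and $DV$ for $V$, and then $V^{-1}y$ for $y$. Since $dV$ is left invariant and $\rho(\lambda/r)\lesssim\rho(\lambda)$, we obtain, uniformly in $a$,
\[
E\lesssim\int_{\Omega'}\int_\R\rho(\lambda)\Big|\int e^{\frac i{4\lambda}\sum a_jy_j^2}f_V(y)\,dy\Big|^2d\lambda\,dV .
\]
Integrate over $a\in[1,2]^d$. Apply Lemma \ref{planch} with exponent $dp$ when $|\lambda|\le1$ and with exponent $p$ when $|\lambda|>1$. As $f_V$ and $f$ have the same Lebesgue norms,
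\[
E\lesssim\|f\|_{dp}^2\int_0^1\lambda^{-1/p}\,d\lambda+\|f\|_p^2\int_1^\infty\lambda^{2s-2-2\delta-d/p}\,d\lambda .
\]
The first integral converges because $p\ge2$, and the second by \eqref{eq:s}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Choose $\zeta_n\in C_c^\infty(\R_+)$ equal to $1$ on $[1/n,n]$. The complete space $L^2_{x,\loc}(H^s_{t,\loc})$ is defined by the seminorms
\[
N_n(F)=\Big(\int_{|x|\le n}\|\zeta_nF(x,\cdot)\|_{H^s}^2\,dx\Big)^{1/2},\qquad n=1,2,\dots
\]
Let $\Omega\subset G$ be compact. Integrate \eqref{eq:main} in $x$ over a ball containing $\{|x|\le n\}$ and its images under all $V^{-1}$, $V\in\Omega$. By \eqref{eq:scale},
\begin{equation}\label{eq:both}
\int_\Omega\Big(N_n\big(\cT^\delta g(\cdot,\cdot,V)\big)^2+N_n(S^\delta g_V)^2\Big)dV\le C_{n,\Omega}\|g\|_p^2\qquad(g\in\cS).
\end{equation}
Since $p<\infty$, we can write $f=\sum_k g_k$ in $L^p$ with $g_k\in\cS$ and $\sum_k\|g_k\|_p<\infty$.

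By \eqref{eq:both}, the series $\sum_k\cT^\delta g_k$ converges absolutely in $L^2_{x,V,\loc}(H^s_{t,\loc})$. By Lemma \ref{cont} its sum is $\cT^\delta f$. This proves (i).

By \eqref{eq:both} and Minkowski's inequality, $V\mapsto\sum_kN_n(S^\delta(g_k)_V)$ belongs to $L^2(\Omega)$. As $G$ is $\sigma$-compact, for a.e.\ $V\in G$ these sums are finite for all $n$. For such $V$ the series $\sum_kS^\delta(g_k)_V$ converges in $L^2_{x,\loc}(H^s_{t,\loc})$, and by Lemma \ref{cont} its sum is $S^\delta f_V$. This proves (ii). The last assertion follows because \eqref{eq:s} allows some $s>1/2$ and $L^2_{\loc}\subset L^1_{\loc}$.
\end{proof}

\section{Proof of Theorem \ref{B}}

Let $J(x)=\int_{S^{d-1}}e^{ix\cdot\omega}d\sigma(\omega)$, where $\sigma$ is normalized surface measure. We use the classical estimates \cite[Chapter VIII]{St}
\begin{align}
|\partial^\alpha J(x)|&\le C_\alpha(1+|x|)^{-\frac{d-1}2},\label{eq:decay}\\
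J(x)&=c_d|x|^{-\frac{d-1}2}\big(\cos(|x|-\tfrac{d-1}4\pi)+o(1)\big)\quad\text{as }|x|\to\infty,\quad c_d>0.\label{eq:asym}
\end{align}
Fix $q\in[2,\infty)$ so large that $\delta+1/q<\delta(d,p)$.

\begin{lemma}\label{shell}
Let $0<R<R'$ and $M\ge1$. There is $g\in\cS$ with $\supp\hat g\subset\{R\le|\xi|\le R'\}$ such that $\|g\|_p\le1/M$ and
\[
\|S_t^\delta g(x)\|_{L^q_t(R,R')}\ge M|J(Rx)|-1\qquad\text{for }|x|\le M.
\]
\end{lemma}

\begin{proof}
Choose a smooth real function $\psi$ supported in $[0,1]$ and equal to $e^{-1/u}$ for small $u>0$. Its $d$-th derivative $\psi^{(d)}$ is positive for small $u>0$. For $0<\ep<\min(1,R'-R)$ let
\[
h_\ep(x)=\int_0^1\psi^{(d)}(u)J((R+\ep u)x)\,du .
\]
By polar coordinates, $\widehat{h_\ep}(\xi)$ is a dimensional constant times $\ep^{-1}|\xi|^{1-d}\psi^{(d)}((|\xi|-R)/\ep)$. Thus $h_\ep$ is a Schwartz function with the required Fourier support, and $\|h_\ep\|_2\lesssim\ep^{-1/2}$. (Constants in this proof may depend on $R$.) Using \eqref{eq:decay}, either directly or after $d$ integrations by parts in $u$, we get
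\[
|h_\ep(x)|\lesssim|x|^{-\frac{d-1}2}\min\{1,(\ep|x|)^d\}\le\ep^{\frac{d-1}2}.
\]
Therefore
\begin{equation}\label{eq:small}
\|h_\ep\|_p\le\|h_\ep\|_2^{2/p}\|h_\ep\|_\infty^{1-2/p}\lesssim\ep^{\delta(d,p)}.
\end{equation}

On the other hand, for $0\le v\le1$,
\[
\ep^{-\delta}S^\delta_{R+\ep v}h_\ep(x)
=\int_0^v(v-u)^\delta\Big(\frac{2R+\ep(u+v)}{(R+\ep v)^2}\Big)^{\delta}\psi^{(d)}(u)J((R+\ep u)x)\,du .
\]
As $\ep\to0$ this tends to $\Psi(v)J(Rx)$, uniformly for $0\le v\le 1$ and $|x|\le M$, where
\[
\Psi(v)=(2/R)^\delta\int_0^v(v-u)^\delta\psi^{(d)}(u)\,du .
\]
Since $\Psi(v)>0$ for small $v>0$, the number $c=\|\Psi\|_{L^q(0,1)}$ is positive. Put $g=Mc^{-1}\ep^{-\delta-1/q}h_\ep$. As $\ep\to0$,
\[
\|S_t^\delta g(x)\|_{L^q_t(R,R+\ep)}\to M|J(Rx)|\quad\text{uniformly for }|x|\le M,
\]
while $\|g\|_p\to0$ by \eqref{eq:small} and the choice of $q$. So any sufficiently small $\ep$ works.
\end{proof}

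\begin{proof}[Proof of Theorem \ref{B}]
Take any sequence $0<R_1<R_2<\cdots$ with $R_{j+1}-R_j\le1$, and let $R_\infty\le\infty$ be its limit. Choose $g_1,g_2,\dots$ successively, obtaining $g_j$ from Lemma \ref{shell} with
\[
R=R_j,\quad R'=R_{j+1},\quad M=2^j(1+B_j),\qquad\text{where } B_j=\sum_{i<j}\|\widehat{g_i}\|_1 .
\]
Then $f=\sum_jg_j$ converges in $L^p$, and $S^\delta f=\sum_jS^\delta g_j$ by Lemma \ref{cont}. Since $S_t^\delta g_j=0$ for $t\le R_j$, this sum is locally finite on $\R^d\times(0,R_\infty)$. Hence $S^\delta f$ is smooth there.

For $R_j\le t\le R_{j+1}$, the terms after the $j$-th vanish, and those before it contribute at most $B_j$ in absolute value. So for $|x|\le2^j$, the $L^q(R_j,R_{j+1})$ norm of $S_t^\delta f(x)$ is at least $(1+B_j)(2^j|J(R_jx)|-1)$. As this norm is also nonnegative,
\begin{equation}\label{eq:large}
\|S_t^\delta f(x)\|_{L^q_t(R_j,R_{j+1})}\ge2^j|J(R_jx)|-1\qquad(|x|\le2^j).
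\end{equation}

(i) Choose the sequence so that $[R_1,R_\infty]$ lies in the interior of $I$. If $|x|\le1/R_\infty$, then
\[
J(R_jx)=\int\cos(R_jx\cdot\omega)\,d\sigma(\omega)\ge\cos1>0
\]
for all $j$. By \eqref{eq:large}, $\|S_t^\delta f(x)\|_{L^q_t(R_1,R_\infty)}=\infty$ for every such $x$. Take a test function $\eta$ supported in $\R^d\times I$ and equal to $1$ on $\{|x|\le1/R_\infty\}\times[R_1,R_\infty]$. Then $\eta S^\delta f\notin L^1_x(L^q_t)$. This proves (i), because $H^s(\R)$ embeds in $L^q(\R)$ for every $s\ge1/2$.

(ii) Choose $R_j=\sqrt j$. Then $R_\infty=\infty$, so $S^\delta f$ is smooth on $\R^d\times\R_+$. If $x\ne0$, the numbers $R_j|x|$ tend to infinity with gaps tending to zero. By \eqref{eq:asym} there is $c_x>0$ such that $|J(R_jx)|\ge c_xj^{-(d-1)/4}$ for infinitely many $j$. This also holds for $x=0$, since $J(0)=1$. Thus for every $x$ the right side of \eqref{eq:large} is unbounded as $j\to\infty$. The left side is at most $\sup_{R_j\le t\le R_{j+1}}|S_t^\delta f(x)|$, and (ii) follows.
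\end{proof}

\end{document}
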